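\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Or}{\mathrm{O}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\n}{\mathfrak n}
\newcommand{\cA}{\mathcal A}
\newcommand{\FD}{\mathcal F(\Delta)}
\newcommand{\ldeg}{\le_{\mathrm{deg}}}
\newcommand{\lvir}{\le_{\mathrm{vdeg}}}
\newcommand{\lw}{\le_{\mathrm{w}}}
\newcommand{\lhom}{\le_{\mathrm{hom}}}
\newcommand{\yes}{\mathsf{yes}}
\newcommand{\no}{\mathsf{no}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title[Closures of $P$-orbits and the Hom order]{$\Delta$-filtered modules,
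closures of parabolic orbits and the undecidability of the Hom order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The orbits of a parabolic subgroup of a classical group on its nilradical
are described by $\Delta$-filtered modules, and their closure relations are
tested by the Hom order on these modules. We show that for flags with seven
steps the Hom order is undecidable, and that it does not imply a closure
relation even after taking multiples and adding a common direct summand.
In particular, the Hom order does not imply virtual degeneration. This
settles a problem going back to Riedtmann's work of 1986. The proof also
shows that the validity of linear rank inequalities is undecidable.
\end{abstract}

\maketitle

\section*{Introduction}

Throughout, $k$ is an algebraically closed field with prime field $k_0$.
Its characteristic is arbitrary, except that it is not $2$ when orthogonal
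or symplectic groups occur. Consider the stabiliser $P$ of a flag with $n$
steps in $\GL_N$, $\Or_N$ or $\Sp_N$, acting on the nilradical $\n$ of its
Lie algebra. Richardson \cite{ri} proved that one orbit is dense. To
understand the action one has to know the remaining orbits, and which of
them lie in the closure of which.

For $\GL_N$, Hille and R\"ohrle \cite{hr} identified the orbits with
$\Delta$-filtered modules for the Auslander algebra $A_n$ of $k[T]/T^n$.
The module of the dense orbit was found in \cite{bhrr}. Baur, Erdmann and
Parker \cite{bep} began to carry this method over to orthogonal groups.
Modules come with numerical invariants, the dimensions of the spaces
$\Hom(X,M)$. These separate the orbits and can only increase under
degeneration. The resulting partial order is the \emph{Hom order}. For
$\GL_N$ and $n\le5$, where the number of orbits is finite, it is exactly the
closure order, by Br\"ustle, Hille, R\"ohrle and Zwara \cite{bhrz}.

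How much of this survives when there are infinitely many orbits is a basic
question for modules over any algebra. The two orders agree for tame quivers
\cite{bo} and for representation-finite algebras \cite{z1}. They differ in
an example of Carlson, recorded in \cite{rie} and applied to matrix tuples
in \cite{dkmv}. There, however, the degeneration appears as soon as a common
summand is added to both modules. One then speaks of a \emph{virtual
degeneration}. Riedtmann \cite{rie} proved that the Hom order implies
virtual degeneration in finite representation type. Whether it does so for
every algebra has, to our knowledge, been open ever since; see the survey
\cite{sm}.

We show that it does not, and that no algorithm can test the Hom order. Say
that $M$ \emph{degenerates weakly} to $M'$ if $M^r\oplus Z$ degenerates to
$M'^r\oplus Z$ for some $r\ge1$ and some $Z$. Our main result,
Theorem~\ref{thm:main}, concerns flags with seven steps in each of the three
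series of groups. It says the following.
\begin{itemize}
\item The Hom order and weak degeneration are undecidable, and so is every
relation lying between them.
\item There are two orbits which are related in the Hom order but not by a
weak degeneration.
\end{itemize}
The same holds for pairs of matrices and for wild quivers. For at most five
steps, on the other hand, the two relations coincide and are decidable in
all three series. We do not settle the case of six steps, nor whether
virtual degeneration itself is decidable.

Undecidability is familiar for the first order theory of modules
\cite{wb}, and for rank inequalities which are conditional on exact rank
equalities \cite{ky}. The Hom order allows no side conditions. If a
computation is encoded by relations, one must also control the modules which
violate them, and by an estimate that does not depend on the running time.
We let a dimension double at every step, so that the errors form a
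convergent series. Such doubling was used for traces by Mehta, Slofstra and
Zhao \cite{msz}. The idea of deducing from undecidability that some valid
inequalities have no certificate occurs there and in Hatami and Norine
\cite{hn}.

The paper is arranged as follows. Section~\ref{s:motivation} introduces the
orders, and Section~\ref{s:forms} reduces orthogonal and symplectic orbits
to modules. Section~\ref{s:functors} expresses virtual degeneration through
functors. These three sections use known arguments. In
Section~\ref{s:elliptic} a point of order two on an elliptic curve gives a
first, concrete counterexample to Riedtmann's problem.
Section~\ref{s:machines} contains the key inequality. In
Section~\ref{s:seven} we pass to $\Delta$-filtered $A_7$-modules, and
Section~\ref{s:construction} proves the main theorem. The appendix treats
linear rank inequalities.

\section{Motivation}\label{s:motivation}

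Modules are finite-dimensional unless stated otherwise, and
$\hom(X,M)=\dim\Hom(X,M)$. Let $M,M'$ be modules of equal dimension over a
finitely generated algebra. We write
\begin{align*}
M\ldeg M'&\quad\text{if $M'$ lies in the closure of the orbit of $M$,}\\
M\lvir M'&\quad\text{if $M\oplus Z\ldeg M'\oplus Z$ for some $Z$,}\\
M\lw M'&\quad\text{if $M^r\lvir M'^r$ for some $r\ge1$,}\\
M\lhom M'&\quad\text{if $\hom(X,M)\le\hom(X,M')$ for all $X$.}
\end{align*}
Each relation implies the next, as $\hom$ is additive and upper
semicontinuous. We use three known facts.
\begin{enumerate}
\item[(F1)] If $\hom(M,X)=\hom(M',X)$ for all $X$, then $M\cong M'$
\cite{au}.
\item[(F2)] For modules of equal dimension, $M\lhom M'$ if and only if
$\hom(M,X)\le\hom(M',X)$ for all $X$ \cite{ar}.
\item[(F3)] $M\ldeg M'$ if and only if there is an exact sequence
$0\to Z\to Z\oplus M\to M'\to0$. Also, the middle term of any short exact
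sequence degenerates to the sum of its end terms \cite{rie,z2}.
\end{enumerate}

By \cite{hr}, the category $\FD$ of $\Delta$-filtered $A_n$-modules is
equivalent to the category of triples $(V,F_\bullet,x)$ with
\[
0=F_0\subseteq F_1\subseteq\dots\subseteq F_n=V,\qquad
xF_i\subseteq F_{i-1}.
\]
Morphisms are the linear maps which preserve the flags and commute with
$x$. The module $M(x)$ of a triple has the spaces $F_n,\dots,F_1$ at its
vertices, and the arrows act by the inclusions and by $x$. Since $\FD$ is
closed under submodules, the Hom order between $M,M'\in\FD$ need only be
tested on $X\in\FD$: replace $X$ by its quotient by the common kernel of all
maps to $M\oplus M'$.

Let $G$ be $\GL(V)$, or the isometry group of a nondegenerate symmetric or
alternating form on $V$. In the latter cases assume $F_i^\perp=F_{n-i}$. The
stabiliser $P\subseteq G$ of the flag has nilradical
\[
\n=\{x\in\operatorname{Lie}G\mid xF_i\subseteq F_{i-1}\text{ for all }i\}.
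\]
For $x,y\in\n$ write $x\ldeg y$ if $y\in\overline{P\cdot x}$, and
$x\lhom y$ if $M(x)\lhom M(y)$. Write $x\lw y$ if
\[
x^{\oplus r}\oplus z\ \ldeg\ y^{\oplus r}\oplus z
\]
for some $r\ge1$ and some $z$ in the nilradical of an $n$-step flag in a
space of the same kind. Here flags and forms are added termwise.

For $X=(V',F'_\bullet,x')$, the space $\Hom(X,M(x))$ is the kernel of
$\varphi\mapsto x\varphi-\varphi x'$ on the flag-preserving maps $V'\to V$.
So $x\lhom y$ says that none of these linear maps has larger rank at $y$
than at $x$.

\section{Relating orthogonal and symplectic orbits to modules}\label{s:forms}

The dual of $M=(V,F_\bullet,x)$ is $M^\vee=(V^*,F_{n-\bullet}^\perp,-x^*)$.
Let $H(M)=M\oplus M^\vee$, with its hyperbolic symmetric or alternating
form. This defines an equivariant linear map from a nilradical for $\GL_N$
to one for $\Or_{2N}$ or $\Sp_{2N}$. Hence $H$ preserves $\ldeg$ and $\lw$.
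It preserves $\lhom$ by (F2), because $\hom(X,M^\vee)=\hom(M,X^\vee)$.

Part (a) of the next result is an instance of a principle from
\cite{mwz,dw}.

\begin{prop}\label{prop:forms}
Let $G$ be $\Or(V)$ or $\Sp(V)$, and let $x,y\in\n$.
\begin{enumerate}
\item[(a)] $x$ and $y$ are $P$-conjugate if and only if $M(x)\cong M(y)$.
\item[(b)] If $n\le5$, then $x\lhom y$ if and only if
$x\oplus x\ldeg y\oplus y$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Let $g\colon M(x)\to M(y)$ be an isomorphism, with adjoint $g^\dagger$.
Then $h=g^\dagger g$ is a self-adjoint automorphism of $M(x)$. It has a
square root $s$ which is a polynomial in $h$. Now $gs^{-1}$ is an
isomorphism and an isometry. This argument also applies when $x$ and $y$ act
on different spaces. The converse is clear.

(b) If $x\lhom y$, then $M(x)$ degenerates to $M(y)$ under the parabolic
subgroup of $\GL(V)$, by \cite{bhrz}. Apply $H$. As $M(x)^\vee\cong M(x)$,
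part (a) shows that $H(M(x))$ is isometric to $x\oplus x$, and likewise for
$y$. The converse is semicontinuity.
\end{proof}

Whether a given element lies in a given orbit closure can be decided by
elimination. Thus for $n\le5$ the relations $\lw$ and $\lhom$ coincide and
are decidable.

\section{Functors and virtual degenerations}\label{s:functors}

Let $Q^\circ$ be a finite quiver without oriented cycles. Form $Q$ by adding
a vertex $*$ and one arrow from $*$ to every vertex of $Q^\circ$. Let $\cA$
be the category of finitely presented functors from $kQ$-modules to vector
spaces. Its objects are the functors
\[
F=\coker\bigl(\Hom(B,-)\to\Hom(A,-)\bigr)
\]
presented by homomorphisms $A\to B$. It is abelian, and kernels and
cokernels are computed pointwise \cite{fr}.

These operations are algorithmic. If $F,F'$ are presented by $A\to B$ and
$A'\to B'$, a morphism $F\to F'$ is given by a commutative square with maps
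$A'\to A$ and $B'\to B$. Its cokernel is presented by $A'\to A\oplus B'$,
and its kernel by the map of pushouts
$A\sqcup_{A'}B'\to B\sqcup_{A'}B'$. For data defined over $k_0$ this is
linear algebra over $k_0$.

For a vertex $i$ of $Q^\circ$, let $W_i(X)$ be the space at $i$ of the
quotient of $X$ by the submodule generated by $X_*$. The functors $W_i$ form
a representation of $Q^\circ$ in $\cA$. They vanish on injective modules,
since on these every arrow acts surjectively. This is the only purpose of
the vertex $*$.

Write $[F]$ for the function $X\mapsto\dim F(X)$. A function is
\emph{effective} if it equals $[F]$ for some $F\in\cA$. We write
$\delta\preceq\delta'$ if $\delta'-\delta$ is effective. This order is
compatible with addition, and $[F']\preceq[F]$ whenever $F'$ is a
subquotient of $F$ in $\cA$.

\begin{lemma}\label{lem:modules}
Let $\delta=[F]-[F']$, where $F,F'\in\cA$ vanish on injective modules. From
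their presentations one can compute modules $M,M'$ with equal dimension
vectors such that
\[
\delta=\hom(M',-)-\hom(M,-).
\]
Then $M\lhom M'$ if and only if $\delta(X)\ge0$ for all $X$. Moreover,
$M^r\lvir M'^r$ if and only if $r\delta$ is effective.
\end{lemma}

\begin{proof}
Let $A\to B$ present $F$. The embedding of $A$ into its injective hull
factors through $B$, so we have an exact sequence $0\to A\to B\to C\to0$.
It gives
\begin{equation}\label{eq:defect}
[F]=\hom(A\oplus C,-)-\hom(B,-).
\end{equation}
Let $A',B',C'$ belong to $F'$ in the same way. Put
$M=B\oplus A'\oplus C'$ and $M'=A\oplus C\oplus B'$. The statement on
$\lhom$ is then (F2).

Suppose that $r\delta=[F'']$. Then $F''$ vanishes on injective modules, so
it comes from a short exact sequence with terms $A'',B'',C''$. By
\eqref{eq:defect} and (F1),
\[
M'^r\oplus B''\cong M^r\oplus A''\oplus C'',
\]
and this is a degeneration of $M^r\oplus B''$. Conversely, if
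$M^r\lvir M'^r$, then (F3) gives an exact sequence
\begin{equation}\label{eq:zwara}
0\to Z'\to Z'\oplus M^r\oplus Z\to M'^r\oplus Z\to0.
\end{equation}
By \eqref{eq:defect}, its first map presents a functor with dimension
function $r\delta$.
\end{proof}

\section{An example from an elliptic curve}\label{s:elliptic}

This section is independent of the later ones. We use the universal property
of $\cA$, due to Freyd \cite{fr}. For every representation $\mathcal X$ of
$Q$ in a $k$-linear abelian category $\mathcal B$, there is an exact functor
$\cA\to\mathcal B$ which takes the representation formed by the functors
$X\mapsto X_i$ to $\mathcal X$. Note also that an element of the
Grothendieck group $K_0(\cA)$ is determined by its dimension function. This
follows from (F1), since the representable functors generate $K_0(\cA)$.

\begin{theorem}\label{thm:elliptic}
There are representations $M,M'$ of a quiver without oriented cycles such
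that $M^2\lvir M'^2$, and hence $M\lhom M'$, but not $M\lvir M'$.
\end{theorem}

\begin{proof}
Let $Q^\circ$ have the vertices $1,\dots,6$ and the eight arrows of the
paths
\[
1\to2\to5,\qquad2\to4\to5,\qquad1\to3\to6,\qquad3\to4\to6.
\]
Each path gives maps $W_i\xrightarrow{\alpha}W_j\xrightarrow{\beta}W_l$, and
\[
[W_i]-[W_j]+[W_l]=[\ker\alpha]+[\coker\beta]+[\im\beta\alpha]
-[\ker\beta/(\ker\beta\cap\im\alpha)].
\]
Let $E$ be the direct sum of the sixteen functors on the right hand sides,
and put $\delta=[W_5]-[W_6]+[E]$. Add the first two identities and subtract
the last two. This writes $2[W_5]-2[W_6]$ as a sum of the sixteen terms with
coefficients $\pm1$. Therefore $2\delta$ is effective.

Now take points $p,q$ on an elliptic curve such that $p-q$ has order $2$ in
its Picard group. Place at the vertices $1,\dots,6$ the coherent sheaves
\[
\mathcal O(-2p)\cong\mathcal O(-2q),\quad\mathcal O(-p),\quad
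\mathcal O(-q),\quad\mathcal O,\quad\mathcal O_p,\quad\mathcal O_q,
\]
the last two being skyscraper sheaves of length one, and place $0$ at $*$.
Choose the maps so that the four paths become short exact sequences. The
resulting exact functor kills $E$, so it sends $\delta$ to the class of
$\mathcal O_p$ minus that of $\mathcal O_q$. If $\delta$ were effective,
this would be the class of a sheaf. That sheaf would have rank and degree
zero, so it would vanish. But the class has the nontrivial determinant
$\mathcal O(p-q)$. Hence $\delta$ is not effective, and
Lemma~\ref{lem:modules} finishes the proof.
\end{proof}

\section{A characterisation of acceptance by an inequality}\label{s:machines}

Following Post \cite{po}, we regard a Turing machine as a rewriting system.
Take a finite alphabet $\Sigma=\Sigma_L\sqcup\Sigma_0\sqcup\Sigma_R$. A
\emph{configuration} is a word in $\Sigma_L^*\Sigma_0\Sigma_R^*$. A
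\emph{rule} is a pair $u\to v$ of configurations whose lengths satisfy
$|v|\le|u|+1$. It turns a configuration $\lambda u\rho$ into
$\lambda v\rho$.

\begin{definition}
A \emph{machine} consists of such an alphabet, two letters
$\yes,\no\in\Sigma_0$, a configuration $c_0$ of length $3$, and finitely
many rules, of which at most one applies to any configuration. We require
that the computation $c_0,c_1,\dots$ is infinite, or stops at the word
$\yes$ (the machine \emph{accepts}), or stops at the word $\no$ (it
\emph{rejects}). These two letters occur nowhere else in the computation.
\end{definition}

A deterministic Turing machine started on the blank tape, which accepts or
rejects whenever it halts, can be put into this form algorithmically. Let
$\Sigma_L$ and $\Sigma_R$ be copies of the tape alphabet, each with an end
marker. A letter of $\Sigma_0$ records the state and the scanned symbol. A
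move onto an end marker inserts a blank. After halting, further states erase
the tape and the markers.

We need two standard facts \cite{ro}. The machines which do not accept are
not recursively enumerable. Also, no decidable set contains every rejecting
machine and no accepting one.

Fix a machine and two new letters $f,g$. Let $Q^\circ$ have a vertex $0$
and, for each $a\in\Sigma\cup\{f,g\}$, a vertex $a$ with two arrows to $0$.
Put $W=W_0$. By a \emph{relation} we now mean a subobject of $W\oplus W$ in
$\cA$. The letter $a$ also denotes the image of $W_a\to W\oplus W$. We
compose relations from left to right:
\begin{align*}
\alpha\beta&=\{(w,w'')\mid(w,w')\in\alpha\text{ and }(w',w'')\in\beta
\text{ for some }w'\},\\
\alpha^{-1}&=\{(w',w)\mid(w,w')\in\alpha\}.
\end{align*}
These lie in $\cA$ again. Thus every word defines a relation, the empty word
giving the diagonal. The functor $D(\alpha,\beta)=\alpha/(\alpha\cap\beta)$
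measures the failure of the inclusion $\alpha\subseteq\beta$.

\begin{lemma}\label{lem:relations}
For all relations $\alpha,\beta,\gamma,\gamma'$ we have
\begin{enumerate}
\item[(a)] $[\gamma\alpha\gamma']\preceq[\gamma\beta\gamma']+[D(\alpha,\beta)]$;
\item[(b)] $[f\alpha f^{-1}]+[g\alpha g^{-1}]\preceq[\alpha]+2[fg^{-1}]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $Y_\alpha\subseteq W^4$ consist of the quadruples whose consecutive
pairs lie in $\gamma$, $\alpha$ and $\gamma'$. The middle pair embeds
$Y_\alpha/Y_{\alpha\cap\beta}$ into $D(\alpha,\beta)$. The outer pair maps
it onto $\gamma\alpha\gamma'/\gamma(\alpha\cap\beta)\gamma'$. Since
$\gamma(\alpha\cap\beta)\gamma'\subseteq\gamma\beta\gamma'$, the claim
follows.

(b) Let $Y\subseteq(W^2)^4$ consist of the $(p,q,p',q')$ with
\[
p',q'\in\alpha,\qquad(p_i,p'_i)\in f,\qquad(q_i,q'_i)\in g\qquad(i=1,2).
\]
The projection to $(p,q)$ maps $Y$ onto
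$f\alpha f^{-1}\oplus g\alpha g^{-1}$. Let $Y_0\subseteq Y$ be given by
$p'=q'$. Then $Y/Y_0$ embeds into $\alpha$ through $p'-q'$. On $Y_0$ both
pairs $(p_i,q_i)$ lie in $fg^{-1}$, so the image of $Y_0$ embeds into
$fg^{-1}\oplus fg^{-1}$.
\end{proof}

\begin{definition}\label{def:delta}
Let $E$ be the direct sum of the relations $\no$ and $fg^{-1}$ and, for both
$h=f$ and $h=g$, of the functors
\begin{align*}
&D(u,hvh^{-1})&&\text{for each rule $u\to v$,}\\
&D(ah,ha)&&\text{for each $a\in\Sigma_L$,}\\
&D(h^{-1}a,ah^{-1})&&\text{for each $a\in\Sigma_R$.}
\end{align*}
Put $\delta=10[E]-[c_0]$.
\end{definition}

\begin{lemma}\label{lem:doubling}
For every word $c_t$ of the computation,
\[
2^t\delta\succeq(2t+10)[E]-[c_t].
\]
\end{lemma}

\begin{proof}
Let $c_t=\lambda u\rho$ and $c_{t+1}=\lambda v\rho$, and let $h\in\{f,g\}$.
Replace $u$ by $hvh^{-1}$. Then move $h$ to the left through $\lambda$, and
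$h^{-1}$ to the right through $\rho$, one letter at a time. We arrive at
$hc_{t+1}h^{-1}$ after $1+|\lambda|+|\rho|\le|c_t|\le t+3$ replacements. By
Lemma~\ref{lem:relations}(a), each of them costs at most $[E]$. So
\[
[c_t]\preceq[hc_{t+1}h^{-1}]+(t+3)[E].
\]
Adding the two cases and using Lemma~\ref{lem:relations}(b), we obtain
\[
2[c_t]\preceq[c_{t+1}]+(2t+8)[E].
\]
With $\delta_t=(2t+10)[E]-[c_t]$, this says $2\delta_t\succeq\delta_{t+1}$.
As $\delta_0=\delta$, the lemma follows by induction.
\end{proof}

\begin{prop}\label{prop:machine}
We have $\delta(X)\ge0$ for all $X$ if and only if the machine does not
accept. If it rejects after $s$ steps, then $2^s\delta$ is effective.
\end{prop}

\begin{proof}
If $c_s=\no$, then $[c_s]\preceq[E]$, and Lemma~\ref{lem:doubling} shows
that $2^s\delta$ is effective. If the computation is infinite, the same
lemma gives $\delta(X)\ge-2^{1-t}\dim W(X)$ for every $t$. Hence
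$\delta(X)\ge0$.

Suppose now that $c_s=\yes$. We construct $X$ with $E(X)=0$ and
$c_0(X)\ne0$. For every $t\le s$ and every $\omega\in\{f,g\}^t$, take a
directed path $\Pi_\omega$ whose edges spell $c_t$. Let $\Omega$ be the
disjoint union of the vertex sets of these paths. The edges labelled $a$
define a partial bijection $a$ of $\Omega$.

We define two more partial bijections $h=f,g$. Let $t<s$, and write
$c_t=\lambda u\rho$ and $c_{t+1}=\lambda v\rho$ as before. Then $h$ sends
the first $|\lambda|+1$ vertices of $\Pi_\omega$ to the first $|\lambda|+1$
vertices of $\Pi_{\omega h}$, in order. It does the same with the last
$|\rho|+1$ vertices, and it is undefined elsewhere.

Let $X_0$ have basis $\Omega$, and let $X_*=0$. Let
$X_a\subseteq X_0\oplus X_0$ be the span of the graph of $a$, with the two
projections as arrows. For partial bijections, passing to the span of the
graph commutes with composition and inversion. So we may check $E(X)=0$ on
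$\Omega$.

The letter $\no$ does not occur, and $f$ and $g$ have disjoint images. Thus
$\no$ and $fg^{-1}$ vanish. If the left side $u$ of a rule occurs in $c_t$,
then this is the rule applied at time $t$. The endpoints of $u$ are sent by
$h$ to those of $v$, so $u\subseteq hvh^{-1}$. An edge labelled
$a\in\Sigma_L$ which ends in the domain of $h$ belongs to $\lambda$, because
neither the last letter of $u$ nor any letter of $\rho$ lies in $\Sigma_L$.
Hence $ah\subseteq ha$. Symmetrically, $h^{-1}a\subseteq ah^{-1}$ for
$a\in\Sigma_R$.

Finally, the path for $t=0$ shows that $c_0(X)\ne0$. So $\delta(X)<0$.
\end{proof}

\section{$\Delta$-filtered modules for $A_7$}\label{s:seven}

Let $\Lambda=k\langle t_1,\dots,t_m\rangle$ and let $M$ be a
$\Lambda$-module. Put $Y=\bigoplus_{i=1}^{m+1}Me_i$ and
$Y'=\bigoplus_{i=1}^mMe_i$. Define $\theta\colon Y\to Y$ by
\[
\theta(ve_i)=ve_{i+1}\quad(i\le m),\qquad
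\theta(ve_{m+1})=\sum_{i=1}^m(t_iv)e_i.
\]
In $U=Y\oplus Y$ consider the subspaces
\begin{gather*}
U_1=0\oplus Y,\qquad U_2=\{(y,y)\mid y\in Y\},\qquad
U_3=\{(\theta y,y)\mid y\in Y\},\\
U_4=Y'\oplus0,\qquad U_5=Y\oplus0.
\end{gather*}
Only $U_3$ depends on the module structure of $M$, and its image in $U/U_4$
does not.

\begin{definition}
Let $V=V_0\oplus V_1\oplus V_2\oplus V_3$, and let $x$ be the endomorphism of
degree one given by
\[
V_0=U_2\hookrightarrow V_1=U\xrightarrow{\ 1\ }V_2=U\twoheadrightarrow
V_3=U/U_1.
\]
Regard $U_3$ as a subspace of $V_2$, and $U_4,U_5$ as subspaces of $V_1$.
Put
\begin{gather*}
F_1=V_3,\qquad F_2=F_1\oplus U_3,\qquad F_3=F_1\oplus V_2,\\
F_4=F_3\oplus U_4,\qquad F_5=F_3\oplus U_5,\qquad F_6=F_3\oplus V_1,\qquad
F_7=V.
\end{gather*}
Then $xF_i\subseteq F_{i-1}$, and we set $\Phi M=(V,F_\bullet,x)$.
\end{definition}

\begin{lemma}\label{lem:preserve}
The additive functor $\Phi$ preserves $\ldeg$, $\lw$ and $\lhom$.
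\end{lemma}

\begin{proof}
Change coordinates on $V_2$ by $(y_1,y_2)\mapsto(y_1-\theta y_2,y_2)$. Then
the flag depends only on the vector space $M$, and $x$ is a fixed matrix
over $k_0\langle t_1,\dots,t_m\rangle$ evaluated on $M$. So $\Phi$ gives a
morphism from the variety of module structures on $M$ to a nilradical,
equivariant for the diagonal map $\GL(M)\to P$. This proves the first two
claims.

For $X\in\FD$, the equations defining $\Hom(X,\Phi M)$ are likewise given by
a fixed matrix over $\Lambda$. Hence this space is $\Hom_\Lambda(X',M)$ for
a finitely presented, possibly infinite-dimensional, module $X'$ which is
independent of $M$. To compare $M$ with $M'$ we may replace $X'$ by
$X'/IX'$, where $I$ is the annihilator of $M\oplus M'$. This module is
finite-dimensional, and the last claim follows.
\end{proof}

\begin{lemma}\label{lem:reflect}
Fix a $\Lambda$-module $X$. The numbers
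\[
\hom(\Phi X,\Phi M)-\hom_\Lambda(X,M)\qquad\text{and}\qquad
\hom(\Phi X,(\Phi M)^\vee)
\]
depend on $M$ only through its dimension.
\end{lemma}

\begin{proof}
The flags are graded, so both Hom spaces of triples are sums of their
homogeneous parts. Observe that the graded $k[x]$-module $V(M)$ depends only
on $\dim M$.

Consider maps $\Phi X\to\Phi M$. The spaces $\bigoplus_{j\ge l}V_j$ belong
to the flag, so maps of negative degree vanish. A map of positive degree
preserves the flags automatically. The contribution of these degrees
therefore depends only on $\dim M$.

A map of degree zero is a linear map $U(X)\to U(M)$ preserving
$U_1,\dots,U_5$. Because of $U_1,U_2,U_5$ it has the form $\psi\oplus\psi$.
The conditions from $U_3$ and $U_4$ say that $\psi$ commutes with $\theta$
and preserves $Y'$. Then $\psi$ preserves the first summand of $Y$, which is
$\bigcap_{j=0}^{m-1}\theta^{-j}(Y')$. Applying $\theta$, we find that
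$\psi(ve_i)=\psi_0(v)e_i$ for a single linear map $\psi_0$. The formula for
$\theta(ve_{m+1})$ says that $\psi_0$ is $\Lambda$-linear. Conversely, every
such $\psi_0$ occurs. So the part of degree zero is $\Hom_\Lambda(X,M)$.

A map $\Phi X\to(\Phi M)^\vee$ is a bilinear form $b$ on $V(X)\times V(M)$
with
\[
b(xv,w)=-b(v,xw),\qquad b(F_i,F_{7-i})=0.
\]
Its part of degree $j$ pairs $V_l(X)$ with $V_{j-l}(M)$. For $j\ge4$ this
part vanishes by the flag conditions. For $j\le2$ those conditions are
empty, so the contribution depends only on $\dim M$. For $j=3$ the form is
determined by its restriction $\beta$ to
$V_1(X)\times V_2(M)=U(X)\times U(M)$. The conditions are that $\beta$
vanish on
\[
U_2\times U_1,\quad U_1\times U_2,\quad U_3\times U_5,\quad
U_5\times U_3,\quad U_4\times U,\quad U\times U_4.
\]
By the last of these, $\beta$ factors through $U(M)/U_4(M)$ in the second
variable. The images of the five subspaces in this quotient are independent
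of the module structure of $M$. This proves the second claim.
\end{proof}

\section{Constructing pairs of orbits from machines}\label{s:construction}

Fix one of the series $\GL_N$, $\Or_N$, $\Sp_N$. By a \emph{pair} we mean a
seven-step flag for a group of this series, together with two elements $x,y$
of its nilradical, all given by matrices over $k_0$.

\begin{prop}\label{prop:pair}
From a machine one can compute a pair $(x,y)$ such that
\begin{enumerate}
\item[(a)] $x\lhom y$ if and only if the machine does not accept;
\item[(b)] $x\lw y$ if the machine rejects.
\end{enumerate}
\end{prop}

\begin{proof}
The functors $E$ and $c_0$ of Definition~\ref{def:delta} are subquotients of
sums of copies of $W$, so they vanish on injective modules. Their
presentations can be computed over $k_0$. Apply Lemma~\ref{lem:modules} to
$\delta=[E^{10}]-[c_0]$. By Proposition~\ref{prop:machine}, the resulting
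$kQ$-modules $M,M'$ have the properties (a) and (b).

Write $kQ$ as a quotient of the free algebra $\Lambda$ on its vertices and
arrows. Both properties persist over $\Lambda$, since a test module $X$ can
be replaced by $kQ\otimes_\Lambda X$. For $\GL_N$ take the pair
$\Phi M,\Phi M'$. For $\Or_N$ and $\Sp_N$ take $H(\Phi M),H(\Phi M')$. By
Lemma~\ref{lem:preserve} and Section~\ref{s:forms}, both constructions
preserve $\lw$ and $\lhom$.

If the machine accepts, choose $X$ with $\hom(X,M)>\hom(X,M')$. By
Lemma~\ref{lem:reflect}, in each of the three cases
\[
\hom(\Phi X,M(x))-\hom(\Phi X,M(y))=\hom(X,M)-\hom(X,M')>0.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:main}
For flags with seven steps, the following hold in each of the series
$\GL_N$, $\Or_N$ and $\Sp_N$.
\begin{enumerate}
\item[(i)] No decidable property of pairs is implied by $x\lw y$ and implies
$x\lhom y$. In particular, $\lhom$ and $\lw$ are undecidable.
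\item[(ii)] There is a pair with $x\lhom y$ such that $M(x)^r\oplus Z$ does
not degenerate to $M(y)^r\oplus Z$ for any $r\ge1$ and any $A_7$-module $Z$.
In particular, $x\lw y$ fails.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) By Proposition~\ref{prop:pair}, such a property would give a decidable
set containing every rejecting machine and no accepting one.

(ii) Let $\mathcal S$ be the set of machines whose pair satisfies
$M(x)\lw M(y)$ as $A_7$-modules. By (F3), this means that there is an exact
sequence \eqref{eq:zwara} with $M=M(x)$ and $M'=M(y)$. Fix $r$, $\dim Z$ and
$\dim Z'$. The existence of such a sequence is then a first order statement
about $k$ with coefficients in $k_0$, so it can be decided by elimination.
Hence $\mathcal S$ is recursively enumerable.

By Proposition~\ref{prop:pair}(a), no machine in $\mathcal S$ accepts. The
machines which do not accept are not recursively enumerable, so one of them
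lies outside $\mathcal S$. Its pair has the required properties.
\end{proof}

For fixed $x$, the set of all $y$ with $x\lhom y$ is closed, so finitely many
test modules define it; compare the rank schemes of \cite{rz}. The next
result shows that their size cannot be controlled.

\begin{cor}
There is no computable function $b(N)$ such that, for all pairs, $x\lhom y$
follows from the inequalities $\hom(X,M(x))\le\hom(X,M(y))$ with
$\dim X\le b(N)$.
\end{cor}

\begin{proof}
The conjunction of these inequalities is a first order statement about $k$.
So such a function would make $\lhom$ decidable.
\end{proof}

\begin{remark}
The theorem also holds for $\SO_N$. Add to $z$ the zero map on a hyperbolic
plane placed in the middle block. Then the stabiliser in $P$ of
$x^{\oplus r}\oplus z$ contains an element of determinant $-1$. So $\Or_N$
and $\SO_N$ define the same relation $\lw$.
\end{remark}

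\begin{remark}
Let $\pi$ be the projection of $Y$ onto $Y'$ along the last summand. By the
proof of Lemma~\ref{lem:reflect}, the functor $M\mapsto(Y,\theta,\pi)$ is
fully faithful, and the proof of Lemma~\ref{lem:preserve} applies to it.
Hence both parts of Theorem~\ref{thm:main} hold for pairs of matrices under
simultaneous conjugation. One can go on to compose with any fully faithful
functor given by a bimodule which is free of finite rank over
$k\langle t_1,t_2\rangle$. This gives the theorem for every strictly wild
algebra, and so for every wild quiver. Here $k_0$ is to be replaced by a
finitely generated field over which the algebra and the bimodule are
defined.
\end{remark}

\appendix
\section{Linear rank inequalities}

A \emph{rank expression} in subspaces $U_1,\dots,U_m$ of a
finite-dimensional $k$-vector space is an integer combination of the numbers
$\dim\sum_{i\in S}U_i$, where $S\subseteq\{1,\dots,m\}$.

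\begin{theorem}
No algorithm decides whether a given rank expression is nonnegative on all
systems of subspaces.
\end{theorem}

\begin{proof}
We convert the function $\delta$ of a machine into a rank expression, and
apply Proposition~\ref{prop:machine}. We use the metric
$d(U,U')=\dim(U+U')-\dim(U\cap U')$. Sum, intersection and dimension are
$1$-Lipschitz in each variable.

For a linear relation $\alpha$ on a vector space $W$, put
\[
\alpha_{ij}=\{we_i-w'e_j\mid(w,w')\in\alpha\}\subseteq W^3\qquad(i\ne j).
\]
Let $L_i=We_i$, and let $I$ be the identity relation. Call a system of
subspaces \emph{standard} if, after identifying its span with some $W^3$, it
consists of $L_1,L_2,L_3,I_{12},I_{23}$ and subspaces
$a_{12}\subseteq L_1+L_2$ for $a\in\Sigma\cup\{f,g\}$. For distinct $i,j,l$
we have
\[
(\alpha^{-1})_{ij}=\alpha_{ji},\qquad
(\alpha\beta)_{il}=(\alpha_{ij}+\beta_{jl})\cap(L_i+L_l).
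\]
Composition with $I$ moves a relation to any pair of indices. So on standard
systems, $\delta$ equals an integer combination $\delta'$ of dimensions of
terms built from sums and intersections.

Now take an arbitrary system with the same labels. Let $e$ be the sum of the
following nonnegative rank expressions:
\begin{itemize}
\item $\sum\dim L_i-\dim\sum L_i$;
\item $d(L_1+L_2,\,L_1+L_2+a_{12})$ for each $a$;
\item $\dim(U\cap U')+d(U+U',\,U+U'+U'')$ for each ordering $(U,U',U'')$ of
either of the triples $(L_1,L_2,I_{12})$ and $(L_2,L_3,I_{23})$.
\end{itemize}
Then $e=0$ on standard systems.

We claim that every system lies within distance $O(e)$ of a standard one,
with an absolute constant for each subspace. Shrink the $L_i$ until they are
independent. Intersect $I_{12}$ with the new $L_1+L_2$, and shrink it until
it meets $L_1$ and $L_2$ trivially. It is now the graph of an isomorphism
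between subspaces of $L_1$ and $L_2$. These have codimension $O(e)$, since
the dimensions within each triple differ by $O(e)$. Treat $I_{23}$ in the
same way. Replace $L_2$ by the intersection of the two subspaces obtained in
it, and restrict $L_1,L_3,I_{12},I_{23}$ accordingly. Finally, intersect each
$a_{12}$ with the new $L_1+L_2$. Each step costs $O(e)$, which proves the
claim. By the Lipschitz property, we can compute an integer $K$ such that
$\delta\ge0$ if and only if $\delta'+Ke\ge0$ on all systems.

It remains to remove the intersections. Replace an innermost term
$U\cap U'$ by a new variable $Z$, and consider
\begin{align*}
e'={}&\bigl(\dim(U+Z)-\dim U\bigr)+\bigl(\dim(U'+Z)-\dim U'\bigr)\\
&+\bigl(\dim((U+Z)\cap(U'+Z))-\dim Z\bigr).
\end{align*}
By the dimension formula this is a rank expression. It vanishes for
$Z=U\cap U'$, and it is at least $d(Z,U\cap U')$. Add $e'$ times a Lipschitz
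constant of our expression in $Z$. The new expression is nonnegative on all
systems if and only if the old one is. After finitely many such steps we
reach a rank expression.
\end{proof}

\end{document}
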